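\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\LL}{{\cal L}}
\newcommand{\CC}{{\cal C}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ee}{{\bf e}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eop}{\hfill$\blacksquare$}
\newcommand{\sect}[1]{\bigskip{\bf #1}\par\nopagebreak}

\begin{document}
\begin{center}
{\bf THE NUMBER OF BINARY CODES AND BINARY MATROIDS TO ALL ORDERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
A{\scriptsize BSTRACT}: {\footnotesize We give a complete asymptotic expansion for the number of inequivalent binary $n$-codes, or nonisomorphic binary $n$-matroids. The expansion is also an exact formula, and its remainder is determined uniformly up to order about $n/2$. Complete expansions are obtained as well for each prescribed automorphism group, each dimension and each finite field.}
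\end{quote}

\sect{1. Introduction}

A {\it binary $n$-code} is a subspace of $V:=GF(2)^n$. A permutation $\sigma\in S_n$ acts on $V$ by the linear map $T_\sigma$ that permutes the unit vectors $\ee_1,\dots,\ee_n$ accordingly. Codes in the same orbit are {\it equivalent}, and the stabilizer of a code $X$ is $\Aut(X)$. Our subject is
$$b(n):=\mbox{number of orbits of $S_n$ on the binary $n$-codes},$$
which also counts the binary matroids on $n$ elements up to isomorphism [W1]. Let $G(n,q)$ be the number of subspaces of $GF(q)^n$, and put $G(n):=G(n,2)$. Logarithms are to base $2$.

Answering Problem 14.5.4 of [O], Wild showed that $b(n)\sim G(n)/n!$. His first proof [W1] had a gap, found by Lax [L] and repaired in [W2]. Hou gave another proof [H2] and treated $q$-ary codes [H1]. The main Theorem of [W2] locates the second term:\footnote{The arXiv version prints $1.2499$ and $1.2501$. Its inequalities (22) and (23) give the values stated here; a factor $1/2$ in $\binom n2$ is lost in the last step.} for large $n$,
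\begin{equation}\label{wild}
1+2^{-\frac n2+2\log n+0.2499}\ \le\ \frac{n!\,b(n)}{G(n)}\ \le\ 1+2^{-\frac n2+2\log n+0.2501}.
\end{equation}
We know of no sharper estimate. Subsequent work has dealt with the growth constants of $G(n,q)$ [K], [DR], and with the leading term when the dimension is prescribed [DR], [LWZ].

Here we determine all terms. There are polynomials $P_j$ of degree $2j$ such that, for every $n$,
\begin{equation}\label{exact}
n!\,b(n)\ =\ \sum_{j=0}^nP_j(n)\,G(n-j).
\end{equation}
The first four are
$$\textstyle P_0=1,\quad P_1=2\binom n2,\quad P_2=15\binom n4+4\binom n3-\binom n2,\quad P_3=240\binom n6+80\binom n5+6\binom n4 .$$
Let $R_J(n):=\sum_{J\le j\le n}P_j(n)G(n-j)$ be the remainder after $J$ terms. We prove that
\begin{equation}\label{rem}
R_J(n)\ \sim\ \frac{n!}{2^J\,J!\,(n-2J)!}\ G(J)\,G(n-J)\qquad\mbox{whenever}\quad\frac{n-2J}{\sqrt n}\ra+\infty ,
\end{equation}
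and that this range is best possible. The case $J=1$ gives (\ref{wild}). At the far end of the range, the truncated sum gives $b(n)$ with relative error $2^{-n^2/8+o(n^2)}$.

Like the earlier proofs, ours starts from the Cauchy--Frobenius lemma
\begin{equation}\label{cf}
n!\,b(n)\ =\ \sum_{\sigma\in S_n}|\LL(T_\sigma)|,
\end{equation}
where $\LL(T)$ denotes the lattice of $T$-invariant subspaces. Exact evaluations of $b(n)$ as sums over conjugacy classes are well known [B], but they do not display the size of their terms. For unlabelled graphs, expansions that come from grouping the permutations in such a sum go back to Oberschelp [Ob] and Wright [Wr].

Section 2 proves (\ref{exact}) and the estimates we need. Section 3 contains the main Theorem, which includes (\ref{rem}) and an estimate of every coefficient in (\ref{exact}). Section 4 gives the expansion for codes with a prescribed automorphism group, and Section 5 for codes of prescribed dimension and for $q$-ary codes. In these last two sections the number of terms is arbitrary but fixed.

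\sect{2. The proof of $n!\,b(n)=\sum P_j(n)G(n-j)$}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if also $g\ll f$. Put $(n)_s:=n(n-1)\cdots(n-s+1)$. The Gauss coefficient $\gb mk$ counts the $k$-dimensional subspaces of $GF(2)^m$. It is standard that
\begin{equation}\label{gauss}
2^{k(m-k)}\le\gb mk\le4\cdot2^{k(m-k)}\quad(0\le k\le m),\qquad q^{(m^2-1)/4}\le G(m,q)\le16\,q^{m^2/4}.
\end{equation}
Moreover $G(m)2^{-m^2/4}$ converges to a positive limit along the even $m$, and also along the odd $m$ [W2, (7)], [K].

Let $T$ be a linear map of $GF(q)^n$, and put $N:=T-1$ and $d:=\rk N$. Let $f_i(T)$ be the number of pairs of subspaces $(A,B)$ with
$$NA\ \subseteq\ B\ \subseteq\ A\ \subseteq\ \im N,\qquad\dim(A/B)=i .$$
This number depends only on the restriction of $T$ to $\im N$. The following lemma generalizes the value $2G(n-1)-G(n-2)$ found for a transposition in [W2, (20)].

{\bf Lemma 1:} $\displaystyle|\LL(T)|=\sum_{i}(-1)^iq^{\binom i2}f_i(T)\,G(n-d-i,q)$.

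{\it Proof.} Sort the invariant subspaces $X$ according to $A:=NX$. Then $A$ is an invariant subspace of $\im N$. For such an $A$ we must count the $X\supseteq A$ with $NX=A$.

Let $B\subseteq A$ have codimension $i$ in $A$. The $X\supseteq A$ with $NX\subseteq B$ are the subspaces between $A$ and $N^{-1}(B)$. There are none unless $NA\subseteq B$. In that case there are $G(n-d-i,q)$, since $\dim N^{-1}(B)=n-d+\dim B$. Now apply M\"obius inversion in the subspace lattice of $A$, where $\mu(B,A)=(-1)^iq^{\binom i2}$. \eop

Let $\sigma\in S_n$ have $r$ cycles, $h$ of them of even length. Put $N=N_\sigma:=T_\sigma-1$ and $f_i(\sigma):=f_i(T_\sigma)$. A cycle of length $\ell$ spans the module $GF(2)[t]/(t^\ell-1)$, so
$$d=d(\sigma):=\rk N=n-r,\qquad\dim(\im N\cap\ker N)=h,\qquad e:=\rk N^2=d-h .$$
A cycle of length $\ell$ contributes $2\lfloor(\ell-1)/2\rfloor$ to $e$. Hence $e$ is even, and at most $2e$ points lie on cycles of length $\ge3$. Also $f_i(\sigma)=0$ for $i>h$, because $\dim(A/NA)=\dim(A\cap\ker N)\le h$. Define
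\begin{equation}\label{Pj}
P_j(n)\ :=\ \sum_{i}(-1)^i2^{\binom i2}\sum_{d(\sigma)=j-i}f_i(\sigma).
\end{equation}
Then (\ref{exact}) follows from (\ref{cf}) and Lemma 1. The permutation $\sigma$ moves at most $2d$ points, and $f_i(\sigma)$ depends only on its nontrivial cycles. So $P_j(n)$ is a fixed integer combination of the $\binom ns$ with $s\le2j$. The term $s=2j$ comes only from $i=0$ and products of $j$ disjoint transpositions, so its coefficient is positive.

For the estimates we need a bound on $|\LL(T)|$. Its proof is the argument of [BF, Thm.~7] and [W2, Lemma 3], applied to all irreducible factors alike. For a monic irreducible $p\in GF(q)[t]$ put $\kappa_p:=\dim\ker p(T)/\deg p$.

{\bf Lemma 2:} Let $T$ be a linear map of $GF(q)^m$.

(a) If $\rk(T-1)=d$ then $|\LL(T)|\le G(m-d,q)\,G(d,q)$.

(b) If $\kappa_p\le\kappa$ for all $p$ then $|\LL(T)|\le16^m\,q^{m\kappa/4}$.

{\it Proof.} An invariant subspace $X$ lies between the invariant subspace $Y:=p(T)X$ of $\im p(T)$ and $p(T)^{-1}(Y)$. The quotient $p(T)^{-1}(Y)/Y$ is a $\kappa_p$-dimensional space over the field $GF(q)[t]/(p)$. Therefore
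$$|\LL(T)|\ \le\ G(\kappa_p,q^{\deg p})\cdot|\LL(T\upharpoonright\im p(T))| .$$
For $p=t-1$ this gives (a). For (b), choose $p$ with $\kappa_p\ge1$. By (\ref{gauss}) the first factor is at most $(16q^{\kappa/4})^{\kappa_p\deg p}$. Passing to $\im p(T)$ lowers the dimension by $\kappa_p\deg p$ and increases none of the $\kappa$'s, so induction applies. \eop

Put $\gamma(d):=(d^2+(n-d)^2)/4$. For $J\le d\le n/2$ we have
\begin{equation}\label{gam}
\gamma(J)-\gamma(d)\ =\ (d-J)(n-d-J)/2\ \ge\ (d-J)(n-2J)/4 .
\end{equation}

{\bf Lemma 3:} Fix $q$ and $J$. The sum of $|\LL(T)|$ over all monomial $n\times n$ matrices $T$ over $GF(q)$ with $\rk(T-\lambda)\ge J$ for every $\lambda\in GF(q)$ is $O(n^{4J}G(n-J,q))$.

{\it Proof.} Let $d$ be the least of these ranks. If $d>n/2$ then all $\kappa_p\le n/2$. By Lemma 2(b) all such matrices together contribute $q^{n^2/8+O(n\log n)}$.

If $d\le n/2$ we may, at the cost of a factor $q-1$, assume that $d=\rk(T-1)$. Then $T$ differs from the identity in at most $2d$ columns, which leaves at most $(qn^2)^{2d}$ matrices. Each has $|\LL(T)|\ll q^{\gamma(d)}$ by Lemma 2(a). Summing over $d\ge J$ with the help of (\ref{gam}) gives the claim. \eop

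Lemma 3 suffices when $J$ is fixed, but it is too wasteful for (\ref{rem}). There we compare each permutation directly with an involution. For the rest of this section all implied constants are absolute.

In an $h$-dimensional space the number of pairs $B\subseteq A$ with $\dim(A/B)=i$ is
$$\sum_b\gb h{b+i}\gb{b+i}b\ =\ \gb hiG(h-i),$$
and (\ref{gauss}) gives
\begin{equation}\label{flags}
2^{\binom i2}\gb hiG(h-i)\ \asymp\ 2^{(h+i)^2/4-i(i+1)/2}\qquad(0\le i\le h).
\end{equation}
The permutations with $e=0$ are the products of $d$ disjoint transpositions. Their number is
$$I(n,d)\ :=\ \frac{(n)_{2d}}{2^d\,d!},$$
and for them $N$ vanishes on $\im N$. Hence their contribution to (\ref{Pj}) is exactly $\sum_i(-1)^iw_{j,i}$, where for $0\le i\le j/2$
\begin{equation}\label{w}
w_{j,i}\ :=\ I(n,j-i)\,2^{\binom i2}\gb{j-i}iG(j-2i)\ \asymp\ I(n,j-i)\,2^{j^2/4-i(i+1)/2}.
\end{equation}
In the next two lemmas $d':=\min\{d,\lfloor n/2\rfloor\}$.

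{\bf Lemma 4:} Let $\sigma\in S_n$ have $e>0$. Let $0\le i\le h$ and $j:=d+i$. Then $j\le2d'$ and
$$2^{\binom i2}f_i(\sigma)\ \ll\ 2^{5e-ed/16}\ \frac{w_{j,\,j-d'}}{I(n,d')}.$$

{\it Proof.} The even number $d+h=2d-e$ is at most $2d$ and at most $d+r=n$. So $j\le2d-e\le2d'$. It also follows that $y:=d-d'$ satisfies $0\le y\le e/2$.

Let $T'$ be the restriction of $T_\sigma$ to the $e$-dimensional space $\im N^2$. For $T'$ we have $\kappa_p\le r$ for all $p$, since $V$ is a sum of $r$ cyclic modules. Furthermore $\kappa_{t+1}\le h$ and $\kappa_t=0$. All other $p$ have degree $\ge2$, and so $\kappa_p\le e/2$. Thus Lemma 2(b) applies to $T'$ with $\kappa:=\min\{r,\,h+e/2\}$.

If $(A,B)$ is counted by $f_i(\sigma)$, then $C:=NA$ belongs to $\LL(T')$. Both $B$ and $A$ lie between $C$ and $N^{-1}(C)\cap\im N$, whose dimensions differ by $h$. Since $h+i=j-e$, Lemma 2(b) and (\ref{flags}) yield
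$$2^{\binom i2}f_i(\sigma)\ \ll\ 2^{4e+e\kappa/4+(j-e)^2/4-i(i+1)/2}.$$
Divide by $w_{j,j-d'}/I(n,d')$, using (\ref{w}), $j-d'=i+y$ and $j=e+h+i$. The quotient is $O(2^E)$ with
\begin{align*}
E&=4e+\frac{e\kappa}4-\frac{e^2}4-\frac{eh}2-\Big(\frac e2-y\Big)i+\frac{y(y+1)}2\\
&\le4e-\frac e4\,(e+2h-y-\kappa-1).
\end{align*}
We claim that $y+\kappa\le h+3e/4+1/2$. This is clear if $y=0$. Otherwise $y\le d-(n-1)/2=(d-r+1)/2$, and adding $\kappa\le(r+h+e/2)/2$ gives the claim. Therefore the last bracket is at least $d/4-3/2$, and $E\le5e-ed/16$. \eop

{\bf Lemma 5:} The number of $\sigma\in S_n$ with given $d$ and given $e>0$ is at most $\dfrac{4d}n\,(4d)^{2e}\,I(n,d')$.

{\it Proof.} Let $\sigma$ have $t$ cycles of length $2$ and $s$ points on longer cycles. Then $t\le d'$, $d-t\le s\le2e$ and $2t+s\le2d-1$. As $d$ is given, the cycle type is determined by a partition of $s$, so there are at most $2^{2e}$ types. The number of permutations of one type is at most
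$$\frac{(n)_{2t+s}}{2^t\,t!}\ \le\ (2d)^{2e}\,\frac{(n)_{2t+s}}{2^{d'}\,d'!}.$$
It remains to see that $(n)_{2t+s}\le(4d/n)(n)_{2d'}$. For $d\le n/4$ we have $(n)_{2t+s}\le(n)_{2d}/(n-2d+1)\le(2/n)(n)_{2d}$. For $d>n/4$ it suffices that $(n)_{2t+s}\le(n)_{2d'}$. This is clear if $d'=d$, and otherwise $(n)_{2d'}=n!$. \eop

\sect{3. The main Theorem}

Put $\Pi(x):=\prod_{l\ge1}(1-2^{-l}x)$.

{\bf Theorem 1:} Let $P_j$ be the polynomials (\ref{Pj}).

(a) For all $n$ one has $\ n!\,b(n)=\sum_{j=0}^nP_j(n)G(n-j)$.

(b) For all $n\ge1$ and $0\le j\le n$, with an absolute implied constant,
$$P_j(n)\ =\ \sum_{0\le i\le j/2}(-1)^iw_{j,i}\ +\ O\Big(\frac{2^{-j/20}}n\,\max_iw_{j,i}\Big).$$

(c) Fix $\varepsilon>0$. As $n\ra\infty$, uniformly for all $J\ge0$ with $n-2J\ge\varepsilon\sqrt n$,
$$R_J(n)\ =\ \left(\Pi\Big(\frac{2J}{(n-2J)^2}\Big)+o(1)\right)I(n,J)\,G(J)\,G(n-J).$$

{\it Proof.} Part (a) was shown in Section 2.

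For (b) we must bound the contribution to (\ref{Pj}) of the permutations with $e>0$. By Lemmas 4 and 5, those with a given $d$ contribute
$$\ll\ \max_iw_{j,i}\cdot\frac dn\sum_{e=2}^d\big(2^9d^2\,2^{-d/16}\big)^e\ \ll\ \max_iw_{j,i}\cdot\frac{2^{-d/10}}n .$$
Only $d\ge j/2$ occurs, and summing over $d$ gives (b).

For (c) put $D:=n-2J$, $x:=2J/D^2\le\varepsilon^{-2}$ and $M:=I(n,J)G(J)G(n-J)$. Thus $M=w_{J,0}\,G(n-J)\asymp I(n,J)2^{\gamma(J)}$. Implied constants may now depend on $\varepsilon$. We use
\begin{equation}\label{Iratio}
\frac{I(n,d-1)}{I(n,d)}\ =\ \frac{2d}{(n-2d+1)(n-2d+2)}\qquad(1\le d\le n/2).
\end{equation}
This ratio is always at least $n^{-2}$, and it is at most $x$ when $d\le J$.

We begin with the term $j=J$ of $R_J(n)$. By (\ref{w}) and (\ref{Iratio}),
\begin{equation}\label{dom}
w_{J,i}/w_{J,0}\ \ll\ x^i\,2^{-i(i+1)/2}.
\end{equation}
To prove uniformity it suffices to consider sequences of pairs $(n,J)$ along which $x$ tends to a limit $x_0$. If $x_0=0$, then (b) and (\ref{dom}) give $P_J(n)/w_{J,0}\ra1$. If $x_0>0$, then $J$ and $D$ tend to infinity, and for each fixed $i$
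$$\frac{I(n,J-i)}{I(n,J)}\ra x_0^i,\qquad\frac{G(J-2i)}{G(J)}\sim2^{i^2-iJ},\qquad\gb{J-i}i\sim\frac{2^{i(J-2i)}}{\prod_{l=1}^i(1-2^{-l})}.$$
Hence $w_{J,i}/w_{J,0}\ra x_0^i/\prod_{l=1}^i(2^l-1)$. By (b), dominated convergence and Euler's identity,
$$\frac{P_J(n)}{w_{J,0}}\ \ra\ \sum_{i\ge0}\frac{(-x_0)^i}{(2-1)(2^2-1)\cdots(2^i-1)}\ =\ \Pi(x_0).$$
So $P_J(n)G(n-J)=(\Pi(x)+o(1))M$.

It remains to show that the terms with $j>J$ add up to $o(M)$. By (b) we have $P_j(n)\ll\sum_iw_{j,i}$. Write $d=j-i$; only $d\le n/2$ contributes. By (\ref{w}),
$$w_{j,i}\,G(n-j)\ \ll\ u_{d,i}\ :=\ I(n,d)\,2^{\gamma(d+i)-i(i+1)/2}\ =\ I(n,d)\,2^{\gamma(d)-i(n-2d+1)/2}.$$
For fixed $d$ the $u_{d,i}$ form a geometric sequence with ratio $2^{-(n-2d+1)/2}\le2^{-1/2}$. For $d\le J$ this ratio is below $2^{-D/2}$, so
$$\sum_{d\le J}\ \sum_{i>J-d}u_{d,i}\ \ll\ 2^{-D/2}\sum_{i=0}^Ju_{J-i,i}\ \ll\ 2^{-D/2}M\sum_{i\ge0}x^i2^{-i(i+1)/2}\ =\ o(M).$$
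For the other $d$, (\ref{gam}) and (\ref{Iratio}) give
$$\sum_{J<d\le n/2}\ \sum_{i\ge0}u_{d,i}\ \ll\ \sum_{J<d\le n/2}I(n,d)2^{\gamma(d)}\ \ll\ M\sum_{d>J}\big(n^22^{-D/4}\big)^{d-J}\ =\ o(M).$$
This proves (c). \eop

Since $\Pi(0)=1$, statement (\ref{rem}) follows. In particular, for each fixed $J$,
$$n!\,b(n)\ =\ \sum_{j<J}P_j(n)G(n-j)\ +\ (1+o(1))\,\frac{G(J)}{2^JJ!}\,n^{2J}\,G(n-J).$$
If instead $n-2J\sim\theta\sqrt n$ with a constant $\theta>0$, then the quotient of the two sides of (\ref{rem}) tends to $\Pi(\theta^{-2})$. This limit lies strictly between $0$ and $1$ for every $\theta>1/\sqrt2$. So (\ref{rem}) extends to no range of the form $n-2J\ge C\sqrt n$. The limit is negative for $1/2<\theta<1/\sqrt2$. Thus the partial sums of (\ref{exact}) are lower bounds for $n!\,b(n)$ up to the threshold $J=n/2-(1+o(1))\sqrt{n/8}$, where they first overshoot.

\sect{4. About a result of Cameron}

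Cameron [C] proved that, among large graphs admitting a given finite group $\Gamma$, the proportion whose full automorphism group is $\Gamma$ tends to a rational number. For codes it is known that almost all have a trivial group [LPR], [W2], [LWZ]. We now count the codes with any other group.

Let $\CC$ be a nonempty class of finite groups, closed under isomorphism. Let $b_\CC(n)$ be the number of inequivalent $n$-codes $X$ with $\Aut(X)\in\CC$. An {\it interval} $S=[A,B]$ is the set of all codes between two given codes $A\subseteq B$. Put
$$\cod S:=n-\dim(B/A),\qquad H(S):=\{\sigma\in S_n\mid N_\sigma B\subseteq A\}.$$
Then $S$ consists of $G(n-\cod S)$ codes, and $H(S)$ is the group of permutations that preserve $A$ and $B$ and act trivially on $B/A$. Note that $H([X,X])=\Aut(X)$, and that $S\subseteq S'$ implies $H(S')\subseteq H(S)$.

Every nontrivial finite group is the automorphism group of a $3$-connected simple graph [Sab]. By Whitney's theorem [O, Section 5.3] it is then also the automorphism group of the cycle space of that graph. The trivial group is $H([0,V])$. So there is a least number $\delta=\delta(\CC)$ such that some interval $S$, for some $n$, has $\cod S=\delta$ and $H(S)\in\CC$.

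{\bf Theorem 2:} There are polynomials $P^\CC_j$ of degree $\le2j$ such that $n!\,b_\CC(n)=\sum_{j=0}^nP_j^\CC(n)G(n-j)$ for all $n$. For each fixed $J$ the terms with $j\ge J$ add up to $O(n^{2J}G(n-J))$. The first nonzero polynomial is
\begin{equation}\label{lead}
P^\CC_\delta(n)\ =\ \sum\big\{\,|H(S)|\ :\ \cod S=\delta,\ H(S)\in\CC\,\big\},
\end{equation}
the sum being over intervals in $GF(2)^n$. Hence there are a rational $c>0$ and an integer $0\le s\le2\delta$ with
$$b_\CC(n)\ \sim\ c\,n^s\,G(n-\delta)/n!\,.$$

{\it Proof.} Let $\Omega(S)$ be the set of points moved by $H(S)$. For a set $\Omega$ of points, let $V_\Omega$ be the span of the $\ee_i$ with $i\in\Omega$. We first show that
\begin{equation}\label{supp}
|\Omega(S)|\ \le\ 2\cod S .
\end{equation}
Let $O_1,O_2,\dots$ be the orbits of $H(S)$. For a code $Y$ let $Y_t$ be the projection of $Y\cap V_{O_1\cup\dots\cup O_t}$ to $V_{O_t}$. Then $\dim Y=\sum_t\dim Y_t$, so the nonnegative numbers $j_t:=|O_t|-\dim(B_t/A_t)$ add up to $\cod S$. For $\sigma\in H(S)$ we have $N_\sigma B_t\subseteq A_t$, so $N_\sigma$ has rank at most $j_t$ on $V_{O_t}$. If $|O_t|>1$, then some $\sigma\in H(S)$ fixes no point of $O_t$, by the Cauchy--Frobenius lemma. For this $\sigma$ the rank is at least $|O_t|/2$. This proves (\ref{supp}).

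With $\Omega=\Omega(S)$, call $S=[A,B]$ {\it reduced} if $A\subseteq V_\Omega$ and $V_{\Omega^c}\subseteq B$. For any $S$ put
$$\overline S\ :=\ [A\cap V_\Omega,\ B+V_{\Omega^c}].$$
Then $S\subseteq\overline S$ and $H(\overline S)=H(S)$, so $\overline S$ is reduced. A reduced $S'\supseteq S$ has $\Omega(S')\subseteq\Omega(S)$, and therefore contains $\overline S$. Thus $\overline S$ is the smallest reduced interval containing $S$. We write $\overline X$ for this interval when $S=[X,X]$.

For any set $\Omega$, the {\it padding} of an interval $[A_0,B_0]$ of $V_\Omega$ is $[A_0,B_0\oplus V_{\Omega^c}]$. Padding preserves the codimension. It also preserves the group, because for $i\notin\Omega$ the condition $\ee_i+T_\sigma\ee_i\in A_0$ forces $\sigma$ to fix $i$. So the reduced intervals $S$ with $\Omega(S)=\Omega$ are exactly the paddings of those intervals $S_0$ of $V_\Omega$ whose group moves every point of $\Omega$. The reduced intervals containing $S$ are the paddings of the reduced intervals containing $S_0$.

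Put $\omega(H):=|H|$ for $H\in\CC$, and $\omega(H):=0$ otherwise. Define integers $c(S)$ for reduced $S$ recursively by
\begin{equation}\label{rec}
\sum_{S'\supseteq S,\ S'\ \rm reduced}c(S')\ =\ \omega(H(S)).
\end{equation}
By the last paragraph $c(S)$ depends only on $S_0$, up to relabelling. Together with (\ref{supp}) this shows that $P_j^\CC(n):=\sum_{\cod S=j}c(S)$ is a fixed integer combination of the $\binom ns$ with $s\le2j$, and that $\sum_{\cod S=j}|c(S)|=O(n^{2j})$. Applying (\ref{rec}) to $\overline X$ gives $\omega(\Aut(X))=\sum_{S\ni X}c(S)$. Since the class of $X$ has $n!/|\Aut(X)|$ members,
$$n!\,b_\CC(n)\ =\ \sum_X\omega(\Aut(X))\ =\ \sum_Sc(S)\,G(n-\cod S).$$
This is the exact formula. By (\ref{rec}), $c(S)=0$ if $\cod S<\delta$, and $c(S)=\omega(H(S))$ if $\cod S=\delta$. An interval with $\cod S=\delta$ and $H(S)\in\CC$ equals $\overline S$, by the minimality of $\delta$. So (\ref{lead}) holds, and $P^\CC_\delta$ is not the zero polynomial.

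The terms with $j\ge J$ add up to
$$\sum_X\Big(\omega(\Aut(X))-\sum_{S\ni X,\ \cod S<J}c(S)\Big).$$
The bracket vanishes if $\cod\overline X<J$, and it is always $O(n^{2J}|\Aut(X)|)$. Consider the $X$ with $\cod\overline X\ge J$, and put $s:=|\Omega(\overline X)|$.

If $s<8J$, then $|\Aut(X)|$ is bounded. There are $O(n^{8J})$ choices for $\overline X$, each containing at most $G(n-J)$ codes.

Now let $s\ge8J$. The elements of $\Aut(X)$ move on average at least $s/2$ points. So at least a third of them move at least $s/4$ points, and these have $d(\sigma)\ge J$. By Lemma 3 the sum of $|\Aut(X)|$ over all such $X$ is at most $3\sum_{d(\sigma)\ge J}|\LL(T_\sigma)|=O(n^{4J}G(n-J))$.

The remainder is therefore $O(n^{10J}G(n-J))$. Using this with $J+1$ in place of $J$, and adding the term $j=J$, improves it to $O(n^{2J}G(n-J))$. \eop

In particular $b_\CC(n)/b_{\cal D}(n)$ tends to a rational limit whenever $\CC\subseteq{\cal D}$. This is the analogue of Cameron's result for binary codes and binary matroids.

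We evaluate (\ref{lead}) in two cases. Let $\sigma\in H([A,B])$ have odd order. Then $V=\im N\oplus\ker N$, and $N$ is bijective on $C:=B\cap\im N$, so $C\subseteq A$. Hence $[A,B]$ is contained in $S_C:=[C,C\oplus\ker N]$. Moreover $\cod S_C=d(\sigma)$ and $\sigma\in H(S_C)$. So only the intervals $S_C$ need be examined.

Take first the groups of order divisible by $7$. Here $\delta=6$ and $\sigma$ is a $7$-cycle. On a given set of seven points, $C$ is the zero code, the even weight code, or one of the $30$ simplex codes. The group $H(S_C)$ is $S_7$ in the first two cases and $GL_3(2)$, of order $168$, in the last. Thus $P_6^\CC(n)=2(n)_7+(n)_7$. Among the binary matroids with an automorphism of order $7$, asymptotically two thirds have the group $S_7$ and one third have the group $GL_3(2)$.

Next let $\CC$ consist of the groups of order $3$. If $\sigma$ has $t$ cycles of length $3$, then $\cod S_C=2t$ and $C$ is a linear code in $\im N\cong GF(4)^t$. Suppose that $C$ acquires a binary generator matrix when its coordinates are rescaled. Then field conjugation yields an involution in $H(S_C)$. For $t\le4$, a look at the systematic generator matrix shows that this happens unless $C$ is one of the $3^4-3^3=54$ codes with parameters $[4,2,3]$.

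For such a code let $\tau\in H(S_C)$, and let $v$ be the indicator vector of one of the four triples. The nonzero vectors of $C$ have binary weight at least $6$ and even weight on each triple. So $T_\tau v+v\in C$ must vanish, and $\tau$ acts on the four copies of $GF(4)$ by additive maps. Up to scaling, $C=\{(x,y,x+y,x+\lambda y)\}$ with $\lambda\ne0,1$. Preserving $C$ forces the four maps to be equal and to commute with $\lambda$. Thus $H(S_C)=\langle\sigma\rangle$ and $\delta=8$. There are $(n)_{12}/(2\cdot3^4\cdot4!)$ such subgroups $\langle\sigma\rangle$, so $P^\CC_8(n)=(n)_{12}/24$. The number of binary matroids with exactly three automorphisms is therefore asymptotic to
$$\frac{n^{12}}{24}\cdot\frac{G(n-8)}{n!}.$$

\sect{5. About results of Di Giusto, Ravagnani and Hou}

Let $b(n,k)$ be the number of inequivalent $n$-codes of dimension $k$. By duality we may assume $k\le n/2$. Di Giusto and Ravagnani [DR] found the leading term when $n/2-k$ is at most a small multiple of $\sqrt n$. Rigidity of almost all codes with $k\ge(2+\varepsilon)\log n$ is proved in [LPR], and over every finite field in [LWZ]. We show that (\ref{exact}), suitably split, gives all terms for all $k$.

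Write $P_j=\sum_{a+c=j}P_{a,c}$, where the polynomial $P_{a,c}$ collects the pairs $(A,B)$ in (\ref{Pj}) with $\dim A=a$. Keeping track of $\dim X$ in the proof of Lemma 1 gives
$$b(n,k)=\sum_{a=0}^kb_a(n,k),\qquad b_a(n,k):=\frac1{n!}\sum_{c\ge0}P_{a,c}(n)\gb{n-a-c}{k-a}.$$
Here $n!\,b_a(n,k)$ is the number of pairs $(\sigma,X)$ with $X\in\LL(T_\sigma)$, $\dim X=k$ and $\dim N_\sigma X=a$.

There is a second description. If $M$ is a generator matrix of $X$, then $\sigma$ permutes the columns of $M$ in the same way as a unique $g\in GL_k(2)$, and $\rk(g-1)=a$. Let ${\rm sp}(g)$ be the number of $g$-invariant multisets of $n$ vectors that span $GF(2)^k$. For given $g$, each such multiset arises from exactly $n!$ pairs $(\sigma,M)$. Hence
\begin{equation}\label{gside}
b_a(n,k)\ =\ \frac1{|GL_k(2)|}\sum_{\rk(g-1)=a}{\rm sp}(g).
\end{equation}
For instance,
\begin{align*}
b_0(n,k)&=\frac1{|GL_k(2)|}\sum_{i=0}^k(-1)^i2^{\binom i2}\gb ki\binom{n+2^{k-i}-1}n,\\
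b_1(n,k)&=\frac1{n!}\sum_{\sigma\in S_n}(2^h-1)\left(\gb r{k-1}-\gb{r-1}{k-1}\right).
\end{align*}

{\bf Theorem 3:} Fix $a\ge0$. As $n\ra\infty$, uniformly for $2a\le k\le n/2$,
$$b(n,k)\ =\ b_0(n,k)+\dots+b_{a-1}(n,k)+(1+o(1))\,b_a(n,k).$$

{\it Proof.} We must show that $\sum_{a'>a}b_{a'}=o(b_a)$, and we may assume $k>a$.

{\it Case 1: $k\ge n^{1/3}$.} Put $l:=n-k$. Let $\sigma$ be a product of $a$ disjoint transpositions. The $k$-dimensional $X\supseteq\im N$ with $X+\ker N=V$ have $NX=\im N$, and their number is $2^{al}\gb{n-2a}{k-2a}$. So $n!\,b_a\ge2^{(k-a)l}$.

For arbitrary $\sigma$ put $c:=d-a'$. Choose first $A=NX$ and then $X/A\subseteq N^{-1}(A)/A$. This shows that the number of invariant $X$ with $\dim X=k$ and $\dim NX=a'$ is at most
$$\gb d{a'}\gb r{k-a'}\ \le\ 16\cdot2^{kl-\Lambda},\qquad\Lambda:=a'(l-c)+c(k-a').$$
Only $0\le a'\le k$ and $0\le c\le l$ occur. We distinguish three kinds of pairs $(\sigma,X)$.

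If $a<a'\le k/4$, then $\Lambda\ge a'l+ck/2$. There are at most $n^{2(a'+c)}$ permutations with $d=a'+c$. So these pairs number $O(2^{kl}(n^22^{-l})^{a+1})$.

Next let $a'>k/4$ and $r=(k-a')+(l-c)\ge n/4$. Either $l-c\ge l/4$, or else $c>3l/4$ and $k-a'>k/4$. In both cases $\Lambda\ge kl/16$. So these pairs number at most $2^{15kl/16+O(n\log n)}$.

Finally let $r<n/4$. Choose the generator matrix $M$ so that $g$ is a direct sum of companion matrices; there are at most $4^k$ such $g$. Given $\sigma$ and $g$, the matrix $M$ is determined by one column from each cycle. So these pairs number at most $n!\,4^k2^{kn/4}\le2^{kl/2+O(n\log n)}$.

As $kl\ge n^{4/3}/2$, all three totals are $o(2^{(k-a)l})$.

{\it Case 2: $k<n^{1/3}$.} We use (\ref{gside}) and compare all cycles of $g$ with $2$-cycles, as in [Sad]. Put $Q:=2^k$, $u:=2^{k-a-1}$ and, for $1\le v\le Q$,
$$\Phi_v(z)\ =\ \sum_mF_v(m)z^m\ :=\ (1-z)^{-v}(1-z^2)^{-(Q-v)/2}.$$
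Then $\Phi_{v+w}=\Phi_v\cdot\exp(w(z+z^3/3+\cdots))$, so $F_v(m)$ is nondecreasing in $v$. It is also nondecreasing in $m$, since $v\ge1$.

The $g$-invariant multisets have the generating function $\prod(1-z^\ell)^{-1}$, taken over the cycles of $g$ on $GF(2)^k$. The zero vector supplies a factor $(1-z)^{-1}$. In its presence, replacing a length $\ell\ge2$ by $2$ decreases no coefficient. If $\rk(g-1)>a$ then $g$ has at most $u$ fixed vectors, so ${\rm sp}(g)\le F_u(n)$. On the other hand, let $g$ permute a basis by $a$ disjoint transpositions. Adjoining this basis to any invariant multiset shows that ${\rm sp}(g)\ge F_{2u}(n-k)$. By (\ref{gside}) it now suffices to prove
\begin{equation}\label{goal}
2^{-k^2}F_{2u}(n-k)/F_u(n)\ \ra\ \infty .
\end{equation}
Passing to subsequences, we may assume that $k$ is constant or tends to infinity. For constant $k$ we have $F_v(m)\asymp m^{(Q+v)/2-1}$, and (\ref{goal}) follows.

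Let $k\ra\infty$, and put $\nu:=\min\{n,Q\}$ and $t:=\lfloor\nu u/(10Q)\rfloor=\lfloor2^{-a}\nu/20\rfloor$. Then $t/k^2\ra\infty$, and $k+t\le n/2$ for large $n$. From $(1-z^2)\Phi_u'=(u+Qz)\Phi_u$ we get
$$mF_u(m)\ =\ uF_u(m-1)+(Q+m-2)F_u(m-2).$$
So $F_u(m)/F_u(m-1)\le1+2Q/m\le5Q/\nu$ for $m\ge n/2$. Since $\Phi_{2u}$ dominates $\Phi_u\exp(uz)$ coefficientwise,
$$\frac{F_{2u}(n-k)}{F_u(n)}\ \ge\ \frac{u^t}{t!}\cdot\frac{F_u(n-k-t)}{F_u(n)}\ \ge\ \Big(\frac{u\nu}{5Qt}\Big)^t(5Q)^{-k}\ \ge\ 2^t(5Q)^{-k}.$$
This proves (\ref{goal}). \eop

Finally, let $b_q(n)$ be the number of subspaces of $GF(q)^n$ up to monomial equivalence. Hou [H1] proved that $(q-1)^{n-1}n!\,b_q(n)\sim G(n,q)$. Define $P_{j,q}(n)$ as in (\ref{Pj}), with $q$ in place of $2$ and with the inner sum over the monomial matrices $T$ having $\rk(T-1)=j-i$. Such a matrix differs from the identity in at most $2j$ columns, so $P_{j,q}$ is a polynomial of degree $\le2j$. For example, $P_{1,q}(n)=(q-1)n(n-1)+2(q-2)n$.

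{\bf Theorem 4:} For fixed $q$ and $J$,
$$(q-1)^{n-1}\,n!\,b_q(n)\ =\ \sum_{j<J}P_{j,q}(n)\,G(n-j,q)\ +\ O(n^{2J}G(n-J,q)).$$

{\it Proof.} By the Cauchy--Frobenius lemma, $(q-1)^nn!\,b_q(n)$ is the sum of $|\LL(T)|$ over all monomial $T$. For $n>2J$, a matrix not covered by Lemma 3 is uniquely of the form $\lambda T$ with $\rk(T-1)<J$, and $\LL(\lambda T)=\LL(T)$. Applying Lemma 1 to these $T$ gives the formula with error $O(n^{4J}G(n-J,q))$. Using that with $J+1$ in place of $J$ gives the stated error. \eop

\begin{center}
{\bf References}
\end{center}
\begin{enumerate}
\item[{[B]}] A. Betten, M. Braun, H. Fripertinger, A. Kerber, A. Kohnert, A. Wassermann, Error-Correcting Linear Codes: Classification by Isometry and Applications, Springer 2006.
\item[{[BF]}] L. Brickman, P.A. Fillmore, The invariant subspace lattice of a linear transformation, Canad. J. Math. {\bf 19} (1967) 810--822.
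\item[{[C]}] P.J. Cameron, On graphs with given automorphism group, European J. Combin. {\bf 1} (1980) 91--96.
\item[{[DR]}] A. Di Giusto, A. Ravagnani, The asymptotic number of equivalence classes of linear codes with given dimension, arXiv:2510.14424.
\item[{[H1]}] X.-D. Hou, On the asymptotic number of non-equivalent $q$-ary linear codes, J. Combin. Theory Ser. A {\bf 112} (2005) 337--346.
\item[{[H2]}] X.-D. Hou, On the asymptotic number of non-equivalent binary linear codes, Finite Fields Appl. {\bf 13} (2007) 318--326.
\item[{[K]}] S. Kousidis, Asymptotics of generalized Galois numbers via affine Kac--Moody algebras, arXiv:1109.2546.
\item[{[L]}] R.F. Lax, On the character of $S_n$ acting on subspaces of $\mathbb F_q^n$, Finite Fields Appl. {\bf 10} (2004) 315--322.
\item[{[LPR]}] H. Lefmann, K.T. Phelps, V. R\"odl, Rigid linear binary codes, J. Combin. Theory Ser. A {\bf 63} (1993) 110--128.
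\item[{[LWZ]}] X. Li, Q. Wang, Y. Zhou, The automorphism groups of random linear codes, arXiv:2607.23936.
\item[{[O]}] J.G. Oxley, Matroid Theory, Oxford University Press 1997.
\item[{[Ob]}] W. Oberschelp, Kombinatorische Anzahlbestimmungen in Relationen, Math. Ann. {\bf 174} (1967) 53--78.
\item[{[Sab]}] G. Sabidussi, Graphs with given group and given graph-theoretical properties, Canad. J. Math. {\bf 9} (1957) 515--525.
\item[{[Sad]}] S. Sadov, On asymptotically free action of permutation groups on subsets and multisets, arXiv:1312.6886.
\item[{[W1]}] M. Wild, The asymptotic number of inequivalent binary codes and nonisomorphic binary matroids, Finite Fields Appl. {\bf 6} (2000) 192--202.
\item[{[W2]}] M. Wild, The asymptotic number of binary codes and binary matroids, SIAM J. Discrete Math. {\bf 19} (2005) 691--699. Numbering follows arXiv:cs/0408011.
\item[{[Wr]}] E.M. Wright, Graphs on unlabelled nodes with a given number of edges, Acta Math. {\bf 126} (1971) 1--9.
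\end{enumerate}

\end{document}
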